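\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\nm}[1]{\|#1\|_X}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Controlled generation of vortex dipoles in a Bose-Einstein condensate by arbitrarily weak potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that arbitrarily weak potentials can generate vortex dipoles in an infinite two-dimensional Bose-Einstein condensate. Every localized state, with any number of vortices, is reached exactly from the uniform state in a long time $T$ by a potential whose depth and force are $O(1/T)$. This order is optimal for the force. A dipole or rarefaction pulse of any subsonic velocity is launched with an error $O(T^{-1}\ln^2T)$, and zero error is shown to be impossible. Red-detuned Gaussian beams reproduce the final states to any accuracy.
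\end{abstract}

\maketitle

\section{Introduction}

Two quantized vortices of opposite sign travel together through a two-dimensional (2D) superfluid. Such a vortex dipole belongs to the Jones-Roberts family of solitary waves, whose fast members are rarefaction pulses without vortices~\cite{Jones}. Slow dipoles were constructed rigorously in Ref.~\cite{BS}, and solitary waves are now known to exist at every subsonic speed~\cite{Gui}. In Bose-Einstein condensates (BECs) they have been produced by moving repulsive beams~\cite{Neely,Kwon,Samson} and by phase imprinting~\cite{Meyer}.

Aioi {\it et al.}~\cite{Aioi} found numerically that displacing a red-detuned Gaussian beam launches a dipole, whose velocity depends on the waist. Their potential is five times as deep as the chemical potential, and the accompanying sound is not controlled. Other approaches to state preparation include inverse engineering~\cite{Torr} and chirped driving in a 1D trap~\cite{Batalov}. Rigorous results on control by a potential cover linear equations~\cite{Ner09,BP} and a logarithmic nonlinearity~\cite{BCP}. For the cubic equation, Nersesyan recently proved approximate controllability between vortex-free states on tori and exact controllability on a circle~\cite{Ner1,Ner2}. Those two results need only a few spatial modes, but impose no bound on their amplitudes. We know of no result that creates a prescribed vortex state in an infinite BEC with a potential of prescribed small size. The difficulty is that energy supplied slowly can escape as sound.

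Our purpose is to show that no intensity threshold exists and to determine how the necessary force scales with the available time. We construct a feedback potential that removes all the energy of the target in finite time, and then play it backward. Energy-lowering feedback is known for trapped BECs~\cite{Haine}, and a related damping of Jones-Roberts waves is studied in Ref.~\cite{Krause}. Combining damping, compactness and time reversal is a familiar strategy for additive controls~\cite{DGL}. Increasing gains are used for finite-time stabilization in Ref.~\cite{CN}. Our contribution is a decay estimate for large data on the whole plane, uniform as the potential becomes weak.

Section~\ref{s:form} fixes the model. Section~\ref{s:weak} states and proves the main result. Section~\ref{s:launch} applies it to launching and manipulation, Sec.~\ref{s:beam} treats Gaussian beams, and Sec.~\ref{s:conc} summarizes.

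\section{Formulation of the problem}
\label{s:form}

We use the Gross-Pitaevskii equation on $\mathbb R^2$ in the units of Ref.~\cite{Aioi}, in which the background density and the sound velocity are 1. After removal of the phase $e^{-it}$, it reads
\begin{equation}\label{GP}
i\psi_t=-\tfrac12\nabla^2\psi+(\eta+V)\psi ,\qquad \eta=n-1,
\end{equation}
with $n=|\psi|^2$ and real $V$. We write $\|\cdot\|_a$ for the $L^a(\mathbb R^2)$ norm and $\hat h=\int e^{-ik\cdot x}h\,dx$. The strength of a potential is
\[
\nm V=\|V\|_\infty+\|\nabla V\|_2 ,
\]
and we call the two terms its depth and its force. States are compared by
\[
\dist(\psi,\psi')=\inf_\alpha\|\nabla\psi-e^{i\alpha}\nabla\psi'\|_2+\|\eta-\eta'\|_2 .
\]

The current $j={\rm Im}(\bar\psi\nabla\psi)$ and the energy $E=\frac12\int(|\nabla\psi|^2+\eta^2)$ satisfy
\begin{gather}
\eta_t+\nabla\cdot j=0,\qquad \dot E=-\textstyle\int j\cdot\nabla V,\label{cont}\\
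j_t+\nabla\eta-\tfrac14\nabla\nabla^2\eta+\nabla\cdot S=-n\nabla V,\label{mom}
\end{gather}
where $S_{ab}={\rm Re}(\partial_a\bar\psi\,\partial_b\psi)+\frac12\eta^2\delta_{ab}$. Define $\zeta$ and $\phi$ by $-\nabla^2\zeta=\eta$ and $\nabla^2\phi=\nabla\cdot j$. Then $\nabla\phi$ is the longitudinal part of $j$, and $\nabla\zeta_t=\nabla\phi$. The amplitude $y=\hat\eta/|k|$ has $|y|=|\widehat{\nabla\zeta}|$ and $|\dot y|=|\widehat{\nabla\phi}|$. It obeys
\begin{equation}\label{osc}
\begin{gathered}
\ddot y+\omega^2y=-|k|\hat V+G,\qquad \omega^2=k^2+k^4/4,\\
|G|\le C|k|E+\|\eta\|_2\|\nabla V\|_2 .
\end{gathered}
\end{equation}
Throughout we abbreviate
\[
m=\|\psi\|_\infty\ge1,\qquad s=\|\nabla\psi\|_4,\qquad q=\|\eta\|_4 .
\]

Solutions are constructed by the usual contraction argument (cf.~Ref.~\cite{Gerard}). Let $P$ be a smooth low-pass filter and $\|\psi\|_Z=\|P\psi\|_\infty+\|\nabla\psi\|_2$. Since $\psi-P\psi\in H^1$, we have $\|\psi\|_Z\le C(1+\sqrt E)$ and
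\[
\|(\eta+V)\psi\|_Z\le C(1+\|\psi\|_Z^2+\nm V)(\|\psi\|_Z+s),
\]
with an analogous bound for differences. The Strichartz inequality
\begin{equation}\label{str}
\|v\|_{L^4_{t,x}}\le C\|v(0)\|_2+C\|iv_t+\tfrac12\nabla^2v\|_{L^1_tL^2_x},
\end{equation}
applied to $v=\nabla\psi$, gives a unique local solution in $C_tZ$ with $s\in L^4_t$. Its lifespan is bounded below in terms of $E$ and $\sup_t\nm V$, and Eqs.~(\ref{cont}) and (\ref{mom}) follow by regularization. The solution is Lipschitz in $V\in L^2_tX$. It is also continuous in $V$ for the distance $\dist$, because Eq.~(\ref{cont}) controls $P\eta$ and the $Z$ norm controls $\eta-P\eta$.

Fix an energy $E_0>0$ and put $f_0=(E_0+1)^{1/2}$. Through Sec.~\ref{s:weak}, $C$, $c$ and the constants implied by $\lesssim$ depend only on $E_0$. If $E\le f^2\le f_0^2$, then $u=|\psi|-1$ has $\|u\|_{H^1}\lesssim f$. Thus $\eta=2u+u^2$ has $\|\eta\|_2+q\lesssim f$. The Gagliardo-Nirenberg inequality and $m^2\le1+\|\eta\|_\infty$ give
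\begin{equation}\label{GN}
\|\eta\|_\infty\lesssim(qms)^{1/2},\qquad m\lesssim1+(fs)^{1/3}.
\end{equation}

\begin{lemma}\label{l:str}
Let $\Gamma\ge1$ and $\Gamma f\le f_0$. On an interval $J$ with $|J|\le1/\Gamma$, suppose that $E\le f^2$, $|V|\le1$ and $\|\nabla V\|_2\le3\Gamma fm$. Then
\[
\textstyle\int_Js^4\,dt\lesssim f^4,\qquad \int_Jm^{12}\,dt\lesssim1/\Gamma .
\]
\end{lemma}

{\it Proof.} We have $\|\nabla[(\eta+V)\psi]\|_2\lesssim\Gamma fm^2$. By Eqs.~(\ref{str}) and (\ref{GN}), $Y=\|s\|_{L^4(J)}/f$ satisfies
\[
Y\lesssim1+\Gamma\textstyle\int_Jm^2\lesssim1+\Gamma^{1/6}f^{4/3}Y^{2/3}\lesssim1+Y^{2/3}.
\]
Hence $Y\lesssim1$, and $\int_Jm^{12}\lesssim|J|+f^8\lesssim1/\Gamma$. $\square$

With $\Gamma=1$ and $f=f_0$, the lemma applies whenever $E\le f_0^2$, $|V|\le1$ and $\|\nabla V\|_2\le1$.

\section{Vortex generation by a weak potential}
\label{s:weak}

\subsection{Reachable states and minimal force}

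We call a state {\it localized} if it differs from a constant of modulus one by an $H^2$ function and
\[
B=\sup_{0<|k|\le1}\frac{|\hat\eta(k)|+|k\cdot\hat j(k)|}{|k|}<\infty .
\]
For example, a smooth state that is such a constant outside a disk and has $\int\eta=0$ is localized, with
\begin{equation}\label{B}
B\le\textstyle\int(|x||\eta|+|j|)\,dx .
\end{equation}
No condition is placed on its zeros.

\begin{theorem}\label{t:main}
For every $E_0>0$ there are $C,c>0$ with the following properties.

(a) Let $\psi_*$ be localized with $E(\psi_*)\le E_0$, and let $T\ge C(1+B)$. There is a real potential with
\[
\sup_{0\le t\le T}\big(\|V\|_\infty+\|\nabla V\|_2\big)\le C/T
\]
that takes $\psi(0)=1$ exactly to $\psi(T)=e^{i\alpha}\psi_*$, for a constant $\alpha$.

(b) Every potential with $|V|\le1$ that takes $\psi=1$ to a state of energy at least $E_0$ in a time $T\ge1$ has $\sup_t\|\nabla V\|_2\ge c/T$.
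\end{theorem}

Subtracting the constant $C/T$ from $V$ changes only $\alpha$, so the potential in (a) may be taken attractive everywhere.

For (b), we may assume $\sup_t\|\nabla V\|_2\le1$. Integrate Eq.~(\ref{cont}) up to the first time at which $E=E_0$. Since $\|j\|_2\le m\sqrt{2E}$, Lemma~\ref{l:str} gives $E_0\lesssim T\sup_t\|\nabla V\|_2$, as claimed.

For (a), note that $\bar\psi(T-t)$ solves Eq.~(\ref{GP}) with the potential $V(T-t)$. It therefore suffices to bring $\bar\psi_*$ exactly to a constant. Reaching a state of small energy would not suffice, since the residue could be amplified in the reversed process.

\subsection{Construction of the potential}

We shall choose small numbers $\rho$ and $\beta$, in this order and depending only on $E_0$. Set
\[
\gamma_0=2/(\beta T),\qquad \varepsilon=\gamma_0/\beta .
\]
The hypothesis on $T$ allows us to make $\gamma_0(1+B)$ smaller than any given function of $\rho$, $\beta$ and $E_0$. We use this freely. Implied constants do not depend on $\rho$, $\beta$, $T$ or $B$.

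Divide $[0,T)$ into consecutive stages $I_l$, $l=0,1,\dots$, with
\[
\gamma_l=2^l\gamma_0,\quad \kappa_l=8^{-l}\gamma_0,\quad f_l=4^{-l}f_0,\quad |I_l|=\frac1{\beta\gamma_l}.
\]
Within a stage we omit the index $l$. Let $\Pi$ be the projection onto $|k|\ge\kappa$, and put $z=\Pi\zeta$ and $p=\Pi\phi$. Starting from $\bar\psi_*$, whose phase at infinity we set to zero, we apply
\begin{equation}\label{fb}
V=\gamma^2z+\gamma gp,\qquad g=\min\Big\{1,\frac{\varepsilon}{\gamma\nm p}\Big\}.
\end{equation}
The second term is a friction, saturated at strength $\varepsilon$. The first is a restoring force that prevents long waves from being overdamped. Since $z_t=p$, Eq.~(\ref{cont}) gives
\begin{equation}\label{F}
F=E+\tfrac12\gamma^2\|\nabla z\|_2^2,\qquad \dot F=-\gamma g\|\nabla p\|_2^2 .
\end{equation}

We prove by induction that $F\le f^2$ at the start of each stage, and hence throughout it. For $l=0$ this follows from $\gamma_0^2\|\nabla z\|_2^2\lesssim\gamma_0^2(B^2+E_0)$. Assume it up to stage $l$.

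Splitting the Fourier integral at $|k|=\gamma$, we obtain
\[
\|z\|_\infty\lesssim\sqrt{\ln(\gamma/\kappa)}\,\|\nabla z\|_2+\|\eta\|_2/\gamma\lesssim\sqrt{1+l}\,f/\gamma .
\]
Thus $\nm{\gamma^2z}\lesssim\gamma_0$, and for small $\beta$
\begin{equation}\label{size}
\nm V\le2\varepsilon=4/(\beta^2T)\le1 .
\end{equation}
Also $\|\nabla V\|_2\le3\gamma fm$, so Lemma~\ref{l:str} applies with $\Gamma=\max(1,\gamma)\le2^l$.

The solution exists throughout the stage. Indeed, Eq.~(\ref{fb}) is a locally Lipschitz map of $\psi-1\in H^2$ into $H^2$. We have $\|V\|_2\le1/\kappa$ and $\|\nabla^2V\|_2\lesssim\gamma^2f+\gamma m\|\nabla^2\psi\|_2$. Using $\|\nabla h\|_4^2\lesssim\|\nabla h\|_2\|\nabla^2h\|_2$ for $h=\psi$ and $h=V$, we find
\[
\|(\eta+V)\psi\|_{H^2}\le C'm^2(1+\|\psi-1\|_{H^2}),
\]
where $C'$ depends on the stage. Lemma~\ref{l:str} and Gronwall's inequality exclude blowup.

Let $\av\cdot$ denote the time average over the stage. Since $|I|\ge1/\Gamma$, the lemma gives
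\begin{equation}\label{avg}
\av{s^4}\lesssim\Gamma f^4,\qquad\av{m^{12}}\lesssim1 .
\end{equation}

\subsection{Long waves and saturation}

The modes with $|k|<\kappa$ are not damped. We measure them by
\[
r^2=\|\Pi'\nabla\phi\|_2^2+\|\Pi'\eta\|_{H^1}^2+\gamma^2\|\Pi'\nabla\zeta\|_2^2,
\]
where $\Pi'=1-\Pi$. For these modes $\hat V$ has vanished since $t=0$, and $|G|\lesssim\gamma_0+\varepsilon$. Equation~(\ref{osc}) gives
\[
|\dot y|+\omega|y|\lesssim B+T(\gamma_0+\varepsilon)\lesssim A:=B+\beta^{-2},
\]
and then $|y|\lesssim TA$. Integration over $|k|<\kappa$ yields $r\lesssim\kappa(1+\gamma T)A\lesssim4^{-l}\gamma_0A/\beta$. For large $T$, therefore,
\begin{equation}\label{r}
r\le\beta f .
\end{equation}

We next show that the friction rarely saturates. The required estimate is
\begin{equation}\label{p}
\av{\nm p^3}^{1/3}\lesssim2^{l/4}f .
\end{equation}
The gradient part follows from $\|\nabla p\|_2\lesssim mf$. For $\|p\|_\infty$, use smooth dyadic filters $P_\lambda$ supported in $\lambda/2\le|k|\le2\lambda$.

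The pieces with $\lambda<2\gamma$ together contribute at most $C\sqrt{1+l}\,mf$, by the Schwarz inequality. For all other pieces $P_\lambda p=P_\lambda\phi$. If $\lambda\ge1$, Bernstein's inequality gives $\|P_\lambda\phi\|_\infty\lesssim\lambda^{-1/2}ms$. This is summable, and $\av{(ms)^3}^{1/3}\lesssim\Gamma^{1/4}f$ by Eq.~(\ref{avg}).

For $2\gamma\le\lambda<1$ we use dispersion. The kernel of $e^{-it\omega}P_\lambda^2$ is bounded by $C\lambda^2(1+\lambda|t|)^{-1/2}$. For $|x|\le|t|/2$ this follows by radial integration by parts, since $d\omega/d|k|\ge1$. For $|x|>|t|/2$ it follows from the decay of the angular Bessel integral. The bound has $L^3_t$ norm $C\lambda^{5/3}$, so the $TT^*$ argument and Young's inequality give
\[
\|e^{-it\omega}P_\lambda h\|_{L^6_tL^\infty_x}\lesssim\lambda^{5/6}\|h\|_2 .
\]
Define $W$ by $\hat W=\dot y-i\omega y$, so that ${\rm Re}\,W=|\nabla|\phi$. Since $|j|\le(1+|u|)|\nabla\psi|$, we have $\|P_\lambda W\|_2\lesssim f$. Equation~(\ref{osc}) gives
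\[
\|P_\lambda(W_t+i\omega W)\|_2\lesssim(\gamma m+\lambda^2)f .
\]
The integral of the right side over a time $\tau=\min(\lambda^{-2},\gamma^{-1})\ge1$ is $O(f)$, by Lemma~\ref{l:str}. Duhamel's formula on intervals of length $\tau$ covering the stage then gives
\[
\av{\|P_\lambda\phi\|_\infty^6}^{1/6}\lesssim(\lambda\tau)^{-1/6}f\le(\lambda+\gamma/\lambda)^{1/6}f .
\]
The sum over these $\lambda$ is $O(f)$, which proves Eq.~(\ref{p}).

Now $g<1$ only when $\gamma\nm p>\varepsilon$, so
\[
\av{(1-g)\|\nabla p\|_2^2}\le\frac\gamma\varepsilon\av{\nm p^3}\lesssim\beta\,2^{7l/4}f^3\lesssim\beta f^2 .
\]
Equation~(\ref{F}) gives $\av{g\|\nabla p\|_2^2}\le\beta f^2$. Adding the two bounds, we obtain
\begin{equation}\label{diss}
\av{\|\nabla p\|_2^2}\lesssim\beta f^2 .
\end{equation}

\subsection{Absence of frozen density profiles}

The friction acts only when the density changes. We must therefore exclude a vortex or other structure whose density stays nearly fixed.

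\begin{lemma}\label{l:rigid}
For each $\rho>0$ there is an integer $\nu=\nu(\rho,E_0)$ with the following property. If a solution on $[0,\nu]$ has $E\le f_0^2$, $\nm V\le1/\nu$ and $q(0)\ge\rho$, then
\[
\textstyle\int_0^\nu\|\Pi_{|k|\ge1/\nu}\nabla\phi\|_2^2\,dt\ge1/\nu .
\]
\end{lemma}

{\it Proof.} Otherwise take a counterexample $\psi_\nu$ for every $\nu$. The functions $u_\nu(0)=|\psi_\nu(0)|-1$ are bounded in $H^1$ and stay away from zero in $L^4$. By Lions' lemma~\cite{Lions}, a subsequence has a nonzero weak limit after translations.

The $\psi_\nu$ are bounded in $H^1_{\rm loc}$, and their time derivatives in $H^{-1}_{\rm loc}$. A further subsequence thus converges in $L^4_{\rm loc}$, locally uniformly in $t\ge0$. The limit $\psi$ solves Eq.~(\ref{GP}) with $V=0$, has $E\le f_0^2$, and satisfies $|\psi(0)|\not\equiv1$.

Split $\partial_t\eta_\nu=-\nabla^2\phi_\nu$ at $|k|=1/\nu$. The upper part tends to zero in $L^2_tH^{-1}$ by assumption. The lower part has $L^2$ norm at most $\|j_\nu\|_2/\nu$. Hence $n=|\psi|^2$ is independent of time and $\nabla\cdot j=0$. By Lemma~\ref{l:str}, $\nabla\psi(t)\in L^4$ for almost every $t$. Thus $\sqrt n-1\in W^{1,4}$, so $n$ is continuous and tends to 1 at infinity.

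On each closed disk in $\Omega=\{n>0\}$ write $\psi=\sqrt n\,e^{i\theta}$ with $\theta(t)\in H^1$~\cite{BBM}. Since $\nabla\theta=j/n$ is weakly continuous in $t$, we can choose $\theta$ continuous in $t$ with values in $L^2$. Two such choices differ by a constant. Therefore $\vartheta=\theta(t)-\theta(0)$ is single valued on all of $\Omega$, even when vortices are present. Moreover $\sqrt n\,\nabla\vartheta\in L^2(\Omega)$ and $\nabla\cdot(n\nabla\vartheta)=0$.

Test the last equation with
\[
\arctan(\vartheta)\,[1-\chi(\sqrt n/\delta)]\,\chi(|x|/R),
\]
where $\chi$ is a smooth cutoff equal to 1 on $[0,1]$ and 0 on $[2,\infty)$. The terms in which a cutoff is differentiated are bounded by constants times
\[
\|\nabla\sqrt n\|_{L^2(\delta<\sqrt n<2\delta)}+\|\sqrt n\,\nabla\vartheta\|_{L^2(|x|>R)} .
\]
They vanish as $\delta\to0$ and $R\to\infty$, leaving $\int_\Omega n|\nabla\vartheta|^2/(1+\vartheta^2)=0$.

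Thus $\vartheta$ is constant in space on each component of $\Omega$. Equation~(\ref{GP}) then gives $\psi(t)=e^{-i\mu t}\psi(0)$ there, with a real constant $\mu$ for each component. On the unbounded component $\mu=0$. This is seen by testing $\mu\psi=-\frac12\nabla^2\psi+\eta\psi$ with $\bar\psi$ times a unit bump translated to infinity.

The time average $\Psi=\lim_{t\to\infty}t^{-1}\int_0^t\psi\,dt'$ equals $\psi(0)$ on the components with $\mu=0$ and vanishes elsewhere. Averaging Eq.~(\ref{GP}) gives, on the whole plane,
\[
\tfrac12\nabla^2\Psi=\eta\Psi=(|\Psi|^2-1)\Psi ,
\]
and $\Psi$ has finite energy. The Pohozaev identity for such solutions is $\int(|\Psi|^2-1)^2=0$~\cite{BMR}. Hence $|\psi(0)|\equiv1$, a contradiction. $\square$

We deduce that, if $\beta\le\rho/\nu^2$ and $T$ is large, then
\begin{equation}\label{q}
\av q\lesssim\rho .
\end{equation}
For $f\le\rho$ this follows from $q\lesssim f$. Otherwise $2^l\le(f_0/\rho)^{1/2}$, and we may assume $\gamma\le1$, $\kappa\le1/\nu$ and $2\varepsilon\le1/\nu$. Apply Lemma~\ref{l:rigid} at every time with $q\ge\rho$ that lies at least $\nu$ before the end of the stage. Integration over these times gives
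\[
\frac{|\{t\in I:q\ge\rho\}|}{|I|}\le\frac\nu{|I|}+\nu^2\av{\|\nabla p\|_2^2}\lesssim\nu^2\beta ,
\]
by Eq.~(\ref{diss}). Since $q\lesssim1$, Eq.~(\ref{q}) follows.

\subsection{Decay of the energy}

If $\|\eta\|_\infty\le1/4$, then $\psi=\sqrt n\,e^{i\theta}$ globally. We then have $\int n|\nabla\theta|^2=\int\nabla\phi\cdot\nabla\theta$, so $\int n|\nabla\theta|^2\le\frac43\|\nabla\phi\|_2^2$. Also $|\nabla\sqrt n|^2\le\frac13|\nabla\eta|^2$. If instead $\|\eta\|_\infty>1/4$, then $E\le4\|\eta\|_\infty f^2$. In both cases
\begin{equation}\label{coer}
F\le\|\nabla p\|_2^2+D+r^2+4\|\eta\|_\infty f^2,
\end{equation}
where
\[
D=\|\Pi\eta\|_2^2+\tfrac14\|\nabla\Pi\eta\|_2^2+\tfrac12\gamma^2\|\nabla z\|_2^2 .
\]

To estimate $D$, let $M=\int\nabla z\cdot j$. Equation~(\ref{mom}) gives the virial identity
\begin{align*}
\dot M={}&\|\nabla p\|_2^2-\|\Pi\eta\|_2^2-\tfrac14\|\nabla\Pi\eta\|_2^2\\
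&+\textstyle\int S_{ab}\partial_a\partial_bz-\int(1+\eta)\nabla V\cdot\nabla z .
\end{align*}
By Eq.~(\ref{fb}),
\[
-\textstyle\int\nabla V\cdot\nabla z\le\frac12\|\nabla p\|_2^2-\frac12\gamma^2\|\nabla z\|_2^2,
\]
and $|\int\eta\nabla V\cdot\nabla z|\lesssim m\|\eta\|_\infty f^2$. H\"older's inequality gives $\|S\|_{4/3}\lesssim fs+f^2$. The $L^4$ bound for Riesz transforms and Bernstein's inequality give $\|\partial_a\partial_bz\|_4\lesssim\|\Pi\eta\|_4\lesssim q+r$. Combining these with Eq.~(\ref{coer}), we find
\begin{equation}\label{vir}
F+\dot M\le\tfrac52\|\nabla p\|_2^2+r^2+C\mathcal R,
\end{equation}
where $\mathcal R=m\|\eta\|_\infty f^2+(fs+f^2)(q+r)$.

Equations~(\ref{GN}) and (\ref{avg}), with $q\lesssim f$ and $\Gamma f\le f_0$, imply
\begin{gather*}
\av{m\|\eta\|_\infty}\lesssim\av q^{1/2}\av{m^3s}^{1/2}\lesssim\av q^{1/2},\\
\av{(fs+f^2)q}\lesssim\Gamma^{1/4}f^{5/2}\av q^{1/2}\lesssim f^2\av q^{1/2}.
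\end{gather*}
Likewise $\av{(fs+f^2)r}\lesssim\beta f^2$ by Eq.~(\ref{r}). Hence Eq.~(\ref{q}) gives $\av{\mathcal R}\lesssim\rho^{1/2}f^2$.

By Eq.~(\ref{avg}), the first and last quarters of the stage each contain a time with $m\lesssim1$. At these times $|M|\lesssim f^2/\gamma=\beta f^2|I|$. Integrate Eq.~(\ref{vir}) between them, using Eq.~(\ref{diss}) and the monotonicity of $F$. At the end of the stage we obtain
\[
F\le C\rho^{1/2}f^2 .
\]
We now fix $\rho$ so that the right side is at most $f^2/128$. Then we fix $\beta\le\min(1/8,\rho/\nu^2)$, small enough for Eq.~(\ref{size}).

On passing to the next stage, $\gamma$ doubles and new modes enter $z$. The new value of $F$ is at most
\[
4f^2/128+2r^2\le f^2/16=f_{l+1}^2 .
\]
This closes the induction, and so $E\to0$ as $t\to T$.

The potential just constructed obeys Eq.~(\ref{size}). By Sec.~\ref{s:form}, the solution therefore extends continuously to $t=T$, where it is a constant of modulus one. Time reversal and uniqueness complete the proof of Theorem~\ref{t:main}. $\square$

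\section{Launching and manipulation of vortex dipoles}
\label{s:launch}

\subsection{Launching with a prescribed velocity}

Let $Q(x-vt)$ be a nonconstant solution of Eq.~(\ref{GP}) with $V=0$ and finite energy. Such waves exist for every velocity with $0<|v|<1$~\cite{Gui}. For small $|v|$ they include vortex dipoles with a separation of order $1/|v|$~\cite{BS}. They are smooth and obey $|\nabla Q|+|\eta|\le C_Q|x|^{-2}$~\cite{Grav}.

\begin{theorem}\label{t:launch}
For every such $Q$ and all large $T$, a potential with $\nm V\le C_Q/T$ takes the uniform condensate to a state with
\[
\dist(\psi(T),Q)\le C_QT^{-1}\ln^2T .
\]
Up to a constant phase, this state equals $Q$ in a disk of radius $c_QT/\ln T$. No potential with bounded $\nm V$ produces $Q$ exactly in finite time.
\end{theorem}

{\it Proof.} After a constant phase rotation, $Q=\sqrt{1+\eta}\,e^{i\theta}$ outside a disk, with $\theta=O(1/|x|)$. Let $\chi_R=\chi(|x|/R)$, and let $h$ be a smooth bump of integral 1 supported in $1<|x|<2$. Define $Q_R$ by the replacements
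\begin{equation}\label{cut}
\theta\to\chi_R\theta,\qquad\eta\to\chi_R\eta-R^{-2}h(x/R)\textstyle\int\chi_R\eta .
\end{equation}
The integral is $O(\ln R)$. The state $Q_R$ is localized and equals $Q$ for $|x|<R$, and $\dist(Q_R,Q)=O(R^{-1}\ln R)$. Equation~(\ref{B}) gives $B=O(R\ln R)$. Theorem~\ref{t:main} therefore applies with $R=c_QT/\ln T$.

For the last assertion, any state reached in finite time has $\eta=-\nabla\cdot\int_0^Tj\,dt$ with $\int_0^Tj\,dt\in L^2$. Thus $\hat\eta/|k|\in L^2$. For $Q$, Eqs.~(\ref{cont}) and (\ref{mom}) give instead
\[
[\omega^2-(v\cdot k)^2]\,\hat\eta=-k_ak_b\hat S_{ab}(k).
\]
The matrix $\hat S$ is continuous, and $\hat S(0)$ is positive definite. Hence $|\hat\eta|$ is bounded away from zero near $k=0$, and $\hat\eta/|k|\notin L^2$. $\square$

The minimizers of $E$ at any fixed nonzero momentum are traveling waves and form an orbitally stable set~\cite{CM}. If $Q$ is one of them and $T$ is large, the launched state stays close to this set for all later times.

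\subsection{Other states and manipulation}

Every state of finite energy is a limit of localized states in the distance $\dist$. To see this, first mollify it, which changes it by a small $H^1$ function. The result has $\eta\to0$ at infinity. Its winding number on large circles is zero because $\nabla\psi\in L^2$.

Now replace $\eta$ by $\chi_R\eta$ and $\theta$ by $\bar\theta+\chi_R(\theta-\bar\theta)$, where $\bar\theta$ is the mean on $R<|x|<2R$. By Poincar\'e's inequality, the energy in $|x|>R$ tends to zero. Finally, restore $\int\eta=0$ with a much wider bump, as in Eq.~(\ref{cut}).

Hence a potential of strength $O(1/T)$ produces any finite-energy state with an error that vanishes as $T\to\infty$. This includes several dipoles aimed at each other.

Furthermore, localized states remain localized under free evolution, by Eq.~(\ref{osc}). Applying Eq.~(\ref{fb}) and then Theorem~\ref{t:main} connects any two of them exactly, up to a constant phase, with strength $O(1/T)$. A launched dipole can thus be removed and replaced by one of any other position, direction and speed.

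\section{Vortex generation by Gaussian beams}
\label{s:beam}

We return to the potentials of Ref.~\cite{Aioi}, built from $\mathcal G(x)=\exp(-|x|^2/d^2)$.

\begin{theorem}\label{t:beam}
Let $\psi_*$ have finite energy and let $\delta>0$. For all large $T$, each of the following takes $\psi(0)=1$ to a state with $\dist(\psi(T),\psi_*)<\delta$.

(a) A finite array of static red-detuned beams with a sufficiently small common waist and modulated intensities. Their total potential has $\nm V\le C/T$, where $C$ depends only on $E(\psi_*)$.

(b) One red-detuned beam $V=V_0\,\mathcal G(x-x_0(t))$ of any prescribed waist $d$, with a suitable constant $V_0<0$ and a suitable smooth path $x_0(t)$.
\end{theorem}

{\it Proof.} Take the potential of Theorem~\ref{t:main} for a localized state near $\psi_*$, and switch it off for a short initial time. What remains is piecewise continuous with values in $H^2$. By the continuity established in Sec.~\ref{s:form}, we may replace it by a potential $V_1$ that is piecewise constant in time. We take its values $U_1,\dots,U_N$ in $C_c^\infty$, with $\nm{U_i}\le3\varepsilon$. The corresponding solution $\psi_1$ is smooth.

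We first show that a potential can be lowered over a wide region at negligible cost. In 2D, logarithmic cutoffs provide functions $b_R\in C_c^\infty$ with $0\le b_R\le1$, $b_R=1$ for $|x|<R$, and $\nabla b_R\to0$ in $H^3$. For a constant $a$, the function $e^{iatb_R}\psi_1$ solves Eq.~(\ref{GP}) with the potential $V_1-ab_R$, up to an error tending to zero in $H^2$. This function and potential are bounded in $W^{2,\infty}$, uniformly in $R$. By Gronwall's inequality, the true solution differs from it by $o(1)$ in $H^2$. Its final state therefore converges to $\psi_1(T)$ in the distance $\dist$.

For (a), take $a=3\varepsilon$ and $R$ large, so that $-6\varepsilon\le V_1-ab_R\le0$. Convolve this potential with $\mathcal G/(\pi d^2)$ for small $d$, and replace the convolution by a Riemann sum. Both errors can be made arbitrarily small in $H^2$, and all the weights are nonpositive.

For (b), the functions $\mathcal G*\mu$ with $\mu\in C_c^\infty$ and $\int\mu=0$ are dense in $H^2$. Indeed, if $h$ is orthogonal to all of them, then $(1-\nabla^2)^2\mathcal G*h$ is both constant and square integrable, so $h=0$. We may thus take $U_i=\mathcal G*\mu_i$.

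The lowering argument also applies with $\mathcal G*b_R/(\pi d^2)$ in place of $b_R$. It replaces $U_i$ by $-\mathcal G*(a'b_R-\mu_i)$. For large $a'$ and $R$, these weights are nonnegative and have a common integral, which we call $|V_0|$. Riemann sums then give a potential $V_2$ that is, at each time, a convex combination of finitely many beams $V_0\,\mathcal G(x-x_e)$.

Let one beam visit each $x_e$ for the corresponding fraction of a short period. As the period shrinks, $\int_0^t(V-V_2)\,dt'\to0$ in $H^4$, uniformly in $t$. Integration by parts in Duhamel's formula and Gronwall's inequality give convergence of the solutions in $H^2$. Finally, smoothing the jumps of $x_0(t)$ changes $V$ arbitrarily little in $L^2_tH^2$. $\square$

\section{Conclusions}
\label{s:conc}

We have proved that a potential of depth and force $O(1/T)$ creates any localized state of an infinite 2D BEC exactly in time $T$. A force of smaller order cannot do so (Theorem~\ref{t:main}). A solitary wave of any subsonic velocity can be launched with an error that tends to zero together with the strength of the potential, although the error cannot vanish (Theorem~\ref{t:launch}). The same states can be approximated with a weak array of red-detuned beams, or with a single scanned beam of any waist (Theorem~\ref{t:beam}).

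These results concern the mean-field equation without noise. The constant in Theorem~\ref{t:main} is not explicit, because Lemma~\ref{l:rigid} uses compactness, and the lower bound applies only to the force. We have not bounded the area or resolution of the weak pattern, nor the depth or speed of the single beam. Whether one beam of fixed waist and arbitrarily small depth suffices is left open.

\end{document}
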